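\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Smooth interpolation of mappings on perfect sets}
\author{Claude}
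\date{Autonomous unpublished manuscript}


\begin{abstract}
Every continuous function on the real line agrees with a $\C^1$ function on a perfect set, and every $\C^1$ function agrees with a $\C^2$ function on a perfect set.
We show that the latter conclusion holds for every differentiable function, which settles the remaining case of the Ulam--Zahorski interpolation problem.
More generally, for mappings from $\R^n$ to $\R^m$ with $n$ and $m$ arbitrary, we determine all pairs of differentiability classes for which such interpolation is possible.
The proof uses supporting lines, self-affine functions, and tangent spaces of perfect sets.
\end{abstract}

\maketitle

\section{Introduction}
In Problem~17.1 of the Scottish Book~\cite{Scottish}, Ulam asked whether every continuous function agrees with an analytic function on a perfect set.
Zahorski~\cite{Zahorski} gave a negative answer in 1947 and asked what happens when analytic functions are replaced by smooth ones.
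The question of how much smoothness can be gained on a suitably chosen perfect set has since been called the Ulam--Zahorski problem.
We first fix the terminology.

A \emph{perfect} set is a nonempty closed set without isolated points.
Perfect subsets of $\R^n$ are uncountable, and every uncountable Borel set contains one.
Two continuous mappings therefore agree on a perfect set if and only if they agree on an uncountable set.

\begin{definition}
 Let $f$ be a continuous mapping from an open subset of $\R^n$ to $\R^m$.
 A continuous mapping $g\colon\R^n\to\R^m$ is an \emph{interpolant} of $f$ if the set $\{x\mid f(x)=g(x)\}$ is uncountable.
\end{definition}

Agronsky, Bruckner, Laczkovich, and Preiss~\cite{ABLP} proved that one derivative can always be gained (see \cite{Ciesielski} for an elementary proof):

\begin{theorem}[\cite{ABLP}]\label{thm:ABLP}
 Every continuous function $f\colon\R\to\R$ has a $\C^1$ interpolant.
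\end{theorem}

Olevski\u{\i}~\cite{Olevskii} then answered Zahorski's question and found that a similar gain occurs just once more:

\begin{theorem}[\cite{Olevskii}]\label{thm:Olevskii}
 For functions from $\R$ to $\R$, we have the following:
 \begin{enumerate}
  \item every $\C^1$ function has a $\C^2$ interpolant;
  \item some continuous function has no $\C^2$ interpolant;
  \item for each $r\ge2$, some $\C^r$ function has no $\C^{r+1}$ interpolant.
 \end{enumerate}
\end{theorem}

Brown~\cite{Brown} studied variants for H\"older classes and for interpolation inside a prescribed set.
Ciesielski and Seoane-Sep\'ulveda~\cite[Section~4.2]{CS} extended the problem to the classes of $k$ times differentiable functions.
This left open one question, lying between (1) and (2) above: does every differentiable function have a twice differentiable interpolant?

We answer this question in the affirmative, as part of a solution of the problem for mappings from $\R^n$ to $\R^m$ (Theorem~\ref{thm:main}).
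When $m=n$, the pattern of Theorems~\ref{thm:ABLP} and~\ref{thm:Olevskii} persists in every dimension.
When $m>n$, no order of differentiability can be gained at all.
The main difficulty in several variables lies in the counterexamples, because a perfect set can follow the irregularities of $n-1$ components of the mapping and need not lie on any smooth curve.

The main theorem is formulated in Section~2, and Section~3 collects the facts about perfect sets and auxiliary functions that its proof requires.
In Section~4 we construct the interpolants and isolate the necessary counterexamples as a key proposition, which is established in Section~5.

\section{Statement of the main theorem}
\subsection{Differentiability classes}
Let $\N=\{1,2,\dots\}$, and let $n,m\in\N$.
We denote by $\D^k$ the class of mappings from $\R^n$ to $\R^m$ that are $k$ times Fr\'echet differentiable everywhere, and by $\C^k$ the class of those whose $k$th derivative is also continuous.

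\begin{definition}
 A \emph{differentiability class} is a member of the chain
 \[
  \C^0\supset\D^1\supset\C^1\supset\D^2\supset\C^2\supset\dots\supset\C^{\infty}.
 \]
\end{definition}

One kind of step along this chain is known to be always possible on the line:

\begin{theorem}[\cite{CS}]\label{thm:CS}
 If $f\colon\R\to\R$ is $k$ times differentiable and $P\subset\R$ is perfect, then $f$ agrees with a $\C^k$ function on an uncountable subset of $P$.
\end{theorem}

\subsection{Statement of the main theorem}
The following list gives all possible gains of smoothness:

\begin{theorem}[Main Theorem]\label{thm:main}
 Let $\F\supsetneq\G$ be differentiability classes of mappings from $\R^n$ to $\R^m$.
 Every member of $\F$ has an interpolant in $\G$ if and only if one of the following holds:
 \begin{enumerate}
  \item $m<n$;
  \item $\F=\D^k$ and $\G=\C^k$ for some $k\in\N$;
  \item $m=n$, $\F=\C^0$, and $\G\in\{\D^1,\C^1\}$;
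  \item $m=n$, $\F\in\{\D^1,\C^1\}$, and $\G\in\{\D^2,\C^2\}$.
 \end{enumerate}
\end{theorem}

For $m=n=1$, the part not covered by Theorems~\ref{thm:ABLP}, \ref{thm:Olevskii}, and~\ref{thm:CS} is (4) with $\F=\D^1$.
We shall obtain it under a hypothesis much weaker than differentiability (Theorem~\ref{thm:corner}).
In several variables, the sufficiency of (1) and of (2) follows quickly from classical theorems, and the new content lies in (3), in (4), and in the necessity.

\section{Basic properties of perfect sets and zigzags}
\subsection{Whitney's extension theorem}
We use the theorem of Whitney~\cite{Whitney} in the following form.
Let $K\subset\R^n$ be compact, and for each $x\in K$ let $T_x\colon\R^n\to\R^m$ be a polynomial mapping of degree at most $k$.
Suppose that, for all multi-indices $\beta$ with $|\beta|\le k$,
\begin{equation}\label{eq:Whitney}
 \partial^{\beta}(T_y-T_x)(y)=o\bigl(|y-x|^{k-|\beta|}\bigr)
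\end{equation}
uniformly in $x,y\in K$ as $|y-x|\to0$.
Then some $g\in\C^k$ satisfies $g(x)=T_x(x)$ for all $x\in K$.

\begin{lemma}\label{lem:Whitney}
 Let $E\subset\R^n$ be an uncountable Borel set, and let $T_x$ be polynomial mappings of degree at most $k$ whose coefficients are Borel functions of $x\in E$.
 Suppose that, for each fixed $x\in E$ and $|\beta|<k$, the relation \eqref{eq:Whitney} holds as $y\to x$ in $E$.
 Then some $g\in\C^k$ satisfies $g(x)=T_x(x)$ for uncountably many $x\in E$.
\end{lemma}

\begin{proof}
 Take a nonatomic Borel probability measure on $E$.
 By Lusin's theorem, $x\mapsto T_x$ is continuous on a compact set $K_0\subset E$ of positive measure, so \eqref{eq:Whitney} holds uniformly on $K_0$ for $|\beta|=k$.
 The functions
 \[
  \omega_p(x)=\sup\biggl\{\frac{|\partial^{\beta}(T_y-T_x)(y)|}{|y-x|^{k-|\beta|}}
  \biggm| y\in K_0,\ 0<|y-x|<\frac1p,\ |\beta|<k\biggr\},
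 \]
 where $\sup\emptyset=0$, are lower semicontinuous on $K_0$ and tend to $0$ pointwise.
 By Egorov's theorem, they do so uniformly on a compact set $K\subset K_0$ of positive measure.
 This set is uncountable, and Whitney's theorem applies to it.
\end{proof}

\begin{corollary}\label{cor:Whitney}
 \begin{enumerate}
  \item If $f\in\D^k$ and $E\subset\R^n$ is an uncountable Borel set, then $f$ agrees with a member of $\C^k$ on an uncountable subset of $E$.
  \item A convex or concave function on an open interval has a $\C^2$ interpolant.
 \end{enumerate}
\end{corollary}

\begin{proof}
 For (1), let $T_x$ be the Taylor polynomial of $f$ of order $k$ at $x$, and apply Taylor's theorem to each $\partial^{\beta}f$.
 For (2), let $E$ be the set where the monotone function $f'_+$ is differentiable, which has full measure, and put
 \[
  T_x(y)=f(x)+f'_+(x)(y-x)+\tfrac12(f'_+)'(x)(y-x)^2.
 \]
 Then \eqref{eq:Whitney} holds for $\beta=1$ by the definition of $E$, and for $\beta=0$ because $f$ is an indefinite integral of $f'_+$.
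\end{proof}

\subsection{Tangent spaces of perfect sets}
We say that a mapping is of class $\C^{s,1/2}$ if it is $\C^s$ and its derivatives of order $s$ are locally H\"older continuous with exponent $1/2$.
Differentiation along a constant vector $u$ is denoted by $\partial_u$.

\begin{definition}
 Let $P\subset\R^n$ be perfect and $x\in P$.
 A unit vector $u$ is a \emph{tangent direction} of $P$ at $x$ if $(y-x)/|y-x|\to u$ along some sequence of points $y\in P\setminus\{x\}$ converging to $x$.
 For $s\in\N$, we write $\I_s$ for the space of real $\C^{s,1/2}$ functions on $\R^n$ that vanish on $P$, and set
 \[
  K_s(x)=\bigcap_{F\in\I_s}\ker DF(x).
 \]
\end{definition}

Every point of $P$ has a tangent direction, and each tangent direction at $x$ belongs to $K_s(x)$.
The spaces $K_s(x)$ are variants of Glaeser's paratangent spaces~\cite{Glaeser}.
The symmetry argument in the next proof is familiar from the theory of Thom--Boardman singularities~\cite{Boardman}.

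\begin{proposition}\label{prop:tangent}
 For every perfect set $P\subset\R^n$ and $r\in\N$, there exists $x\in P$ with the following property:
 if $u$ is a tangent direction of $P$ at $x$, $1\le s\le r$, $\varphi\in\I_s$, and $D\varphi(x)=0$, then
 \[
  \partial_u^s\varphi(y)-\partial_u^s\varphi(x)=O(|y-x|)\qquad\text{as $y\to x$ in $P$}.
 \]
\end{proposition}

\begin{proof}
 Choose $x\in P$ minimising $\sum_{s=1}^r\dim K_s(x)$.
 Each $\dim K_s$ is upper semicontinuous on $P$, so each of the $r$ summands is constant on a neighbourhood of $x$ in $P$.

 We first note that for $s\le r$ and $v\in K_s(x)$, there is a $\C^{s-1,1/2}$ vector field $V$ on $\R^n$ with $V(x)=v$ and $V(y)\in K_s(y)$ for all $y\in P$.
 Indeed, take $F_1,\dots,F_p\in\I_s$ whose derivatives at $x$ form a basis of $\{DF(x)\mid F\in\I_s\}$.
 For $y\in P$ near $x$, the space $\bigcap_j\ker DF_j(y)$ contains $K_s(y)$ and has the same dimension, so the two are equal.
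 We may thus define $V(y)$ as the orthogonal projection of $v$ onto $\bigcap_j\ker DF_j(y)$, multiplied by a smooth cut-off function that equals $1$ near $x$ and has small support.
 For $\varphi\in\I_s$, the function $V\varphi\colon y\mapsto D\varphi(y)V(y)$ is of class $\C^{s-1,1/2}$ and vanishes on $P$.

 We now argue by induction on $s$, writing $U$ for the vector field obtained from $u\in K_s(x)$.
 If $s=1$, then for $y\in P$ we have
 \[
  \partial_u\varphi(y)=D\varphi(y)\bigl(u-U(y)\bigr),
 \]
 and both factors are $O(|y-x|^{1/2})$, as required.

 Let $s\ge2$.
 For $v\in K_s(x)$ and the corresponding field $V$, the assumption $D\varphi(x)=0$ gives
 \[
  \partial_v(U\varphi)(x)=D^2\varphi(x)[v,u]=\partial_u(V\varphi)(x)=0,
 \]
 where the last equality holds because $V\varphi\in\I_{s-1}$ and $u$ is a tangent direction.
 Hence $D(U\varphi)(x)$ annihilates $K_s(x)$, and so equals $DF(x)$ for some $F\in\I_s$.
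 The inductive hypothesis applies to $U\varphi-F\in\I_{s-1}$.
 Since $\partial_u^{s-1}F$ is $\C^1$, we obtain
 \[
  \partial_u^{s-1}(U\varphi)(y)-\partial_u^{s-1}(U\varphi)(x)=O(|y-x|)\qquad\text{as $y\to x$ in $P$}.
 \]
 On the other hand,
 \[
  \partial_u^{s-1}(U\varphi)=\sum_{j=0}^{s-1}\binom{s-1}{j}\bigl(\partial_u^{s-1-j}D\varphi\bigr)\,\partial_u^jU.
 \]
 The terms with $0<j<s-1$ are $\C^1$.
 The term with $j=s-1$ is $O(|y-x|)$ at $y$, because $D\varphi$ is $\C^1$ and vanishes at $x$.
 The term with $j=0$ equals $\partial_u^s\varphi(y)+O(|y-x|)$, because $U$ is $\C^1$ and $U(x)=u$.
 The assertion for $s$ follows.
\end{proof}

\subsection{Zigzags}
\begin{definition}
 A \emph{zigzag} is a continuous piecewise affine function $Z\colon[0,1]\to\R$ with $Z(0)=0$ that consists of at most three pieces, each of slope $1$ or $-1$.
 We put
 \[
  \V=\biggl\{v\in C[0,1]\biggm| v(1)=\int_0^1v(t)\,dt=\int_0^1tv(t)\,dt=0\biggr\}.
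 \]
\end{definition}

\begin{lemma}\label{lem:zigzag}
 There exists $\eta\in(0,1)$ such that $\lVert Z-v\rVert_{\infty}\ge\eta$ for every zigzag $Z$ and every $v\in\V$.
\end{lemma}

\begin{proof}
 The zigzags form a compact set and $\V$ is closed, so we only have to show that no zigzag lies in $\V$.
 A zigzag $Z$ has at most three zeros.
 If $Z(1)=0$, then at most one of them is in $(0,1)$, and so there is an affine function $\ell$ with $\ell Z>0$ almost everywhere.
 Thus $\int_0^1\ell Z>0$ and $Z\notin\V$.
\end{proof}

The functions in the next proposition are self-affine functions of a classical kind; see \cite{ABMP} for their use in other restriction problems.
We arrange that on any short interval all of them look like zigzags and at most one of them turns.

\begin{proposition}\label{prop:w}
 For every $N\in\N$, there exist numbers $1/2<\alpha_1<\dots<\alpha_N<1$ and $c,C>0$, and functions $w_1,\dots,w_N\colon\R\to\R$, such that whenever $x\in\R$ and $0<|\rho|\le1$, we have the following:
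 \begin{enumerate}
  \item $|w_a(x+\rho)-w_a(x)|\le C|\rho|^{\alpha_a}$ for all $a$;
  \item $|w_a(x+\rho)-w_a(x)|\ge c|\rho|^{\alpha_a}$ for all but at most one $a$;
  \item $\max_{t\in[0,1]}|w_a(x+\rho t)-w_a(x)-v(t)|\ge c|\rho|^{\alpha_a}$ for all $a$ and all $v\in\V$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 Take an integer $q\ge\max\{3N^2+3,48N/\eta\}$ and set $b=q^2$.
 Choose disjoint subsets $J_1,\dots,J_N$ of $\{3q,6q,\dots,3N^2q\}$ such that $J_a$ has $d_a=N+1-a$ elements.
 Define $\kappa_a$ and $\alpha_a$ by
 \[
  \kappa_a=\frac{b}{b-2d_a}=b^{1-\alpha_a}.
 \]
 Since $q>2\ge\kappa_1>\dots>\kappa_N>1$, the exponents are as required.

 Let $s_a$ be the $1$-periodic function that equals $-1$ on $[j/b,(j+1)/b)$ for $j\in J_a$ and equals $1$ elsewhere on $[0,1)$.
 For $k\ge0$, put
 \[
  w_{a,k}(x)=\kappa_a^k\int_0^x\prod_{p=0}^{k-1}s_a(b^pt)\,dt.
 \]
 This function is affine with slope $\pm\kappa_a^k$ between consecutive points of $b^{-k}\Z$.
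 We have $\int_0^1(\kappa_as_a-1)=0$ and $\int_0^1|\kappa_as_a-1|=2(\kappa_a+1)d_a/b\le6N/b$.
 Therefore $w_{a,k+1}-w_{a,k}$ vanishes on $b^{-k}\Z$ and is bounded by $6N\kappa_a^kb^{-k-1}$.
 It follows that $w_{a,k}$ converges uniformly to a function $w_a$, with
 \begin{equation}\label{eq:tail}
  \lVert w_a-w_{a,k}\rVert_{\infty}\le12N\kappa_a^kb^{-k-1}.
 \end{equation}

 Given $x$ and $\rho$, choose $k\ge0$ with $b^{-k}/q<|\rho|\le qb^{-k}$, and let $J$ be the interval with endpoints $x$ and $x+\rho$.
 We claim that all but at most one of $w_{1,k},\dots,w_{N,k}$ are affine on $J$, and that the remaining one changes slope at most twice there.
 This is clear if $k=0$, so let $k\ge1$.
 The jumps of $t\mapsto s_a(b^pt)$ lie in $b^{-p-1}\Z\setminus b^{-p}\Z$, and by the choice of the sets $J_a$, no point is a jump for two different pairs $(a,p)$.
 In units of $b^{-k}$, the jumps with $p<k-1$ are among the points $ib$ with $i\in\Z$, and those with $p=k-1$ form the sets $\{ib+j,ib+j+1\}$ with $i\in\Z$ and $j\in J_a$.
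 These points and two-point sets are at distance at least $3q-1$ from each other, whereas $J$ has length at most $q$.
 So $J$ meets at most one of them, which proves the claim.

 Set $\lambda_a=\kappa_a^k|\rho|$, so that $|\rho|^{\alpha_a}/q\le\lambda_a\le q|\rho|^{\alpha_a}$.
 By the claim, the functions
 \[
  Z_a(t)=\bigl(w_{a,k}(x+\rho t)-w_{a,k}(x)\bigr)/\lambda_a
 \]
 are zigzags, and $|Z_a(1)|=1$ for all but at most one $a$.
 By \eqref{eq:tail},
 \[
  |w_a(x+\rho t)-w_a(x)-\lambda_aZ_a(t)|\le24N\lambda_a/q\le\eta\lambda_a/2
 \]
 for $t\in[0,1]$.
 Taking $t=1$ gives (1) and (2), and Lemma~\ref{lem:zigzag} gives (3), with $C=2q$ and $c=\eta/(2q)$.
\end{proof}

\subsection{Vectors on the moment curve}
For $j\in\N$, set
\[
 \nu_j=\bigl(1,2^{-j},2^{-2j},\dots,2^{-(n-1)j}\bigr)\in\R^n.
\]
The orthogonal projection onto a subspace $W$ is denoted by $\pi_W$.

\begin{lemma}\label{lem:moment}
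 Let $W$ be a subspace of $\R^n$ and $1\le k\le\dim W$.
 For all sufficiently large $j$, we have the following:
 \begin{enumerate}
  \item $\max_{0\le p<k}|c_p|\le2^{nj}\bigl|\sum_{p=0}^{k-1}c_p\pi_W\nu_{j+p}\bigr|$ for all $c_0,\dots,c_{k-1}\in\R$;
  \item if $k=\dim W$, then $|v|\le2^{nj}\max_{0\le p<k}|\nu_{j+p}\cdot v|$ for all $v\in W$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 By Gaussian elimination, there are $v_1,\dots,v_k\in W$ whose first nonzero coordinates equal $1$ and occur at distinct positions $d_1+1,\dots,d_k+1$.
 As $j\to\infty$, the matrix $(2^{jd_a}v_a\cdot\nu_{j+p})_{a,p}$ converges to the invertible Vandermonde matrix $(2^{-pd_a})_{a,p}$.
 Hence for large $j$ the matrix $(v_a\cdot\nu_{j+p})_{a,p}$ has an inverse of norm $O(2^{(n-1)j})$.
 We obtain (1) by taking inner products with the vectors $v_a$, and (2) by expanding $v$ in the basis $v_1,\dots,v_k$.
\end{proof}

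\section{Construction of interpolants and a key proposition}
The one-variable proofs in \cite{ABLP} and \cite{Olevskii} rest on a dichotomy: either the function has some extra regularity on an interval, or it oscillates enough for a Cantor set to be built.
We follow the same plan in Sections~\ref{sec:continuous} and~\ref{sec:corner}.

\begin{convention}
 In this section, $s$ ranges over finite words in the letters $0$ and $1$.
 We write $|s|$ for the length of $s$, and $s0$ and $s1$ for its two extensions by one letter.
\end{convention}

\subsection{Continuous mappings}\label{sec:continuous}
\begin{lemma}\label{lem:pairs}
 Let $f\colon\R^n\to\R^m$ be continuous.
 If every open ball contains distinct points $y$ and $z$ with $|f(y)-f(z)|\le|y-z|$, then $f$ has a $\C^1$ interpolant.
\end{lemma}

\begin{proof}
 Let $B$ be an open ball and $\Lc$ a compact set of linear mappings.
 Call $(B,\Lc)$ \emph{admissible} if every open ball in $B$ contains distinct points $y$ and $z$ with $f(y)-f(z)=L(y-z)$ for some $L\in\Lc$.
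 By assumption, this is so when $\Lc$ consists of all linear mappings of norm at most $1$.

 If $(B,\Lc)$ is admissible and $\Lc$ is the union of compact sets $\Lc^1,\dots,\Lc^p$, then $(B',\Lc^j)$ is admissible for some $j$ and some ball $B'\subset B$.
 Otherwise, shrinking $B$ once for each $j$ would produce a ball with no pair of points of the required kind.
 Thus both members of an admissible pair can be shrunk to arbitrarily small diameter.

 We may therefore choose admissible pairs $(B_s,\Lc_s)$ and mappings $L_s\in\Lc_s$ inductively so that
 \begin{itemize}
  \item $B_s$ and $\Lc_s$ have diameter at most $2^{-|s|}$;
  \item $\bar{B}_{s0}$ and $\bar{B}_{s1}$ are disjoint subsets of $B_s$, and $\Lc_{s0}\cup\Lc_{s1}\subset\Lc_s$;
  \item $|f(y)-f(z)-L_s(y-z)|\le2^{-|s|}|y-z|$ for $y\in B_{s0}$ and $z\in B_{s1}$.
 \end{itemize}
 For the last condition, we take $B_{s0}$ and $B_{s1}$ inside small neighbourhoods of two points provided by the admissibility of $(B_s,\Lc_s)$.

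 Let $P=\bigcap_k\bigcup_{|s|=k}\bar{B}_s$, and for $x\in P$ let $L_x$ be the unique element of $\bigcap\{\Lc_s\mid x\in B_s\}$.
 If $x,y\in P$ are distinct and $s$ is the longest word with $x,y\in B_s$, then
 \[
  \lVert L_x-L_y\rVert\le2^{-|s|},\qquad|f(y)-f(x)-L_x(y-x)|\le2^{1-|s|}|y-x|.
 \]
 Since $|s|\to\infty$ uniformly as $|y-x|\to0$, Whitney's theorem applies on the perfect set $P$ to $T_x(y)=f(x)+L_x(y-x)$.
\end{proof}

\begin{proposition}\label{prop:C0}
 Every continuous $f\colon\R^n\to\R^n$ has a $\C^1$ interpolant.
\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:pairs}, we may assume that $|f(y)-f(z)|\ge|y-z|$ for all $y$ and $z$ in some closed ball $B$.
 Then $f|_B$ has a $1$-Lipschitz inverse $\varphi\colon f(B)\to B$.
 Write $\mu$ for Lebesgue measure.
 A Lipschitz mapping extends to $\R^n$ and agrees with a $\C^1$ mapping outside a set of arbitrarily small measure \cite[3.1.16]{Federer}.
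 So there is a $\C^1$ mapping $\Phi\colon\R^n\to\R^n$ such that $Y=\{y\in f(B)\mid\Phi(y)=\varphi(y)\}$ satisfies $\mu(f(B)\setminus Y)<\mu(B)$.
 As $\varphi$ does not increase measure, we have $\mu(\Phi(Y))>0$.

 By Sard's theorem, the set of $y\in Y$ at which $D\Phi(y)$ is invertible is uncountable.
 It therefore contains a point $y_0$ all of whose neighbourhoods meet $Y$ in an uncountable set.
 Let $g$ be a $\C^1$ mapping on $\R^n$ that coincides near $\Phi(y_0)$ with the local inverse of $\Phi$ at $y_0$.
 For $y\in Y$ near $y_0$, we have $g(\Phi(y))=y=f(\Phi(y))$, so $g$ is an interpolant of $f$.
\end{proof}

\subsection{Functions without corners}\label{sec:corner}
For a $\C^1$ function, the tangents at nearby points are close to each other.
This fails for a differentiable function, and we make up for it by using only those tangents that lie locally below the graph.

\begin{definition}
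 Let $f$ be a continuous real function on an open interval.
 An affine function $A$ \emph{supports} $f$ at $x$ if $A(x)=f(x)$ and $A\le f$ on a neighbourhood of $x$.
 We call $x$ a \emph{corner} of $f$ if two different affine functions support $f$ at $x$.
\end{definition}

\begin{lemma}\label{lem:split}
 Let $f$ be a continuous function on an open interval that is convex on no subinterval.
 Suppose that $A$ supports $f$ at a point $x$ that is not a corner.
 Then, for every neighbourhood $U$ of $x$, there are affine functions arbitrarily close to $A$ that support $f$ at two distinct points of $U$.
\end{lemma}

\begin{proof}
 We may assume that $x=0$ and $A=0$.
 Take $\delta>0$ such that $[-\delta,\delta]\subset U$ and $f\ge0$ on $[-\delta,\delta]$.
 Since $0$ is not a corner, $\liminf_{t\to0}f(t)/|t|=0$, and after a reflection we may assume that $\liminf_{t\downarrow0}f(t)/t=0$.
 If $f$ has a zero in $(0,\delta)$, then $A$ itself supports $f$ at two points of $U$.
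 Otherwise we decrease $\delta$ so that $f>0$ on $(0,\delta]$.

 For $c>0$, let $\mu_c$ be the minimum of $f(t)-ct$ on $[0,\delta]$, and let $M_c$ be the set where it is attained.
 Then $-c\delta\le\mu_c<0$.
 Consequently $0\notin M_c$ and $f<c\delta$ on $M_c$, which shows that $\max M_c\to0$ as $c\downarrow0$.
 For small $c$, the function $A_c(t)=ct+\mu_c$ therefore supports $f$ at every point of $M_c$.
 Since $A_c\to0$, it is enough to find arbitrarily small $c$ for which $M_c$ has two points.

 Suppose instead that $M_c=\{t_c\}$ for all $c\in(0,c_0)$.
 The function $c\mapsto t_c$ is bounded and has a closed graph, so it is continuous.
 It is also positive and tends to $0$ as $c\downarrow0$, so its range contains an interval $(0,\tau)$.
 On this interval $f=\sup_{c<c_0}A_c$, and so $f$ is convex there, contrary to the assumption.
\end{proof}

\begin{theorem}\label{thm:corner}
 Let $f$ be a continuous function on an open interval, and suppose that $f$ has no corners.
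 Then either $f$ is convex or concave on some subinterval, or $f$ has a $\C^{\infty}$ interpolant.
 In both cases $f$ has a $\C^2$ interpolant.
\end{theorem}

\begin{proof}
 The last sentence follows from the preceding one and Corollary~\ref{cor:Whitney}~(2).
 Assume that $f$ is neither convex nor concave on any subinterval.
 We shall construct functions $g_k\in\C^{\infty}$, compact intervals $I_s$ in the domain of $f$, points $x_s\in\Int I_s$, and affine functions $A_s$ such that, for $|s|=k$,
 \begin{itemize}
  \item $I_s$ has length at most $2^{-k}$, and $I_{s0}$ and $I_{s1}$ are disjoint subsets of $I_s$;
  \item $A_s$ supports $f$ at $x_s$, and $g_k=A_s$ on $I_s$;
  \item the derivatives of $g_{k+1}-g_k$ of orders $0,\dots,k$ are bounded by $2^{-k}$.
 \end{itemize}

 As $f$ is not concave, it passes strictly below one of its chords.
 The difference between $f$ and this chord has an interior minimum point $x_{\emptyset}$, at which some affine function $A_{\emptyset}$ supports $f$.
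 Put $g_0=A_{\emptyset}$, and let $I_{\emptyset}$ be a short interval around $x_{\emptyset}$.

 Suppose that the $k$th stage has been completed.
 For each $s$ with $|s|=k$, take a $\C^{\infty}$ function $\chi_s$ that vanishes outside $I_s$ and equals $1$ on an open interval $U_s$ containing $x_s$.
 By Lemma~\ref{lem:split}, some affine function $A_s'$ supports $f$ at distinct points $x_{s0},x_{s1}\in U_s$ and is so close to $A_s$ that the derivatives of $\chi_s\cdot(A_s'-A_s)$ of orders $0,\dots,k$ are bounded by $2^{-k}$.
 Set
 \[
  A_{s0}=A_{s1}=A_s',\qquad g_{k+1}=g_k+\sum_{|s|=k}\chi_s\cdot(A_s'-A_s),
 \]
 and choose short disjoint intervals $I_{s0},I_{s1}\subset U_s$ around $x_{s0}$ and $x_{s1}$.

 The functions $g_k$ converge uniformly to a $\C^{\infty}$ function $g$.
 Each point $x$ of the perfect set $\bigcap_k\bigcup_{|s|=k}I_s$ is a limit of points $x_s$ with $|s|\to\infty$.
 Since $f(x_s)=g_{|s|}(x_s)$, we have $f(x)=g(x)$.
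\end{proof}

\begin{remark}
 At a corner $x$, there is $c>0$ such that $f(x+t)+f(x-t)-2f(x)\ge c|t|$ for all small $t$.
 Theorem~\ref{thm:corner} therefore applies to all differentiable functions.
 It also applies to continuous functions that are everywhere approximately differentiable or everywhere smooth in the sense of Zygmund.
\end{remark}

\subsection{Differentiable mappings}
\begin{proposition}\label{prop:D1}
 Every differentiable $f\colon\R^n\to\R^n$ has a $\C^2$ interpolant.
\end{proposition}

\begin{proof}
 Theorem~\ref{thm:corner} covers $n=1$, so let $n\ge2$.
 Write points of $\R^n$ as $(z,t)\in\R^{n-1}\times\R$, and correspondingly $f=(F,f_n)$.
 The derivative $Df$ is a pointwise limit of continuous mappings, so by the Baire category theorem it is bounded on some ball.
 After translations, we may assume that $f(0)=0$ and that $\lVert Df(z,t)\rVert\le M$ whenever $|z|,|t|\le\delta$, where $M,\delta>0$.

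 For $|t|<\delta$, the mapping $z\mapsto F(z,t)/(2M)$ sends the ball $\{|z|\le\delta\}$ into itself and has Lipschitz constant at most $1/2$.
 Let $\gamma(t)$ be its fixed point.
 Then $\gamma$ is $1$-Lipschitz, and so the differentiability of $F$ at $p=(\gamma(t),t)$ gives
 \[
  \bigl(2M-D_zF(p)\bigr)\bigl(\gamma(t+\rho)-\gamma(t)\bigr)=\rho\,\partial_tF(p)+o(\rho).
 \]
 The operator on the left is invertible, so $\gamma$ is differentiable.

 By Theorem~\ref{thm:corner}, the differentiable function $t\mapsto f_n(\gamma(t),t)$ has a $\C^2$ interpolant $\psi$.
 The $\C^2$ mapping $g(z,t)=(2Mz,\psi(t))$ agrees with $f$ at $(\gamma(t),t)$ for uncountably many $t$.
\end{proof}

\subsection{Key Proposition}
All the negative assertions of the main theorem come from the following examples:

\begin{proposition}[Key Proposition]\label{prop:key}
 For mappings from $\R^n$ to $\R^m$, we have the following:
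 \begin{enumerate}
  \item if $m>n$, then some continuous mapping has no $\C^1$ interpolant;
  \item if $m>n$ and $r\ge1$, or if $m=n$ and $r\ge2$, then some $\C^r$ mapping has no $\C^{r+1}$ interpolant;
  \item if $m=n$, then some Lipschitz mapping has no $\C^2$ interpolant.
 \end{enumerate}
\end{proposition}

Before constructing them, we check that nothing else is needed.

\begin{proposition}
 Theorem~\ref{thm:main} follows from Proposition~\ref{prop:key}.
\end{proposition}

\begin{proof}
 We begin with sufficiency.
 A continuous mapping on a compact metric space whose fibres are at most zero-dimensional cannot lower the topological dimension \cite[Theorem~VI~7]{HW}.
 Countable sets are zero-dimensional, so if $m<n$, then every continuous mapping from $[0,1]^n$ to $\R^m$ has an uncountable fibre.
 In case (1) there is thus a constant interpolant.
 Cases (2), (3), and (4) are covered by Corollary~\ref{cor:Whitney}~(1), Proposition~\ref{prop:C0}, and Proposition~\ref{prop:D1} respectively.

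 Now suppose that none of (1)--(4) holds.
 Then $m\ge n$, and since (2) fails, there is $r\ge0$ with $\F\supset\C^r$ and $\G\subset\D^{r+1}$.
 We take $r=k-1$ if $\G\in\{\D^k,\C^k\}$, and take $r\ge2$ if $\G=\C^{\infty}$.
 A continuous mapping with an interpolant $g\in\D^{r+1}$ also has one in $\C^{r+1}$, by Corollary~\ref{cor:Whitney}~(1) applied to $g$ and the set where the two mappings agree.
 So we only need a member of $\F$ with no $\C^{r+1}$ interpolant.
 If $m>n$ or $r\ge2$, it is provided by Proposition~\ref{prop:key}~(1) or~(2).
 If $m=n$ and $r\le1$, then the failure of conditions (3) and (4) forces $r=1$ and $\F=\C^0$, and we use Proposition~\ref{prop:key}~(3).
\end{proof}

\section{Proof of the key proposition}
We treat the three parts of Proposition~\ref{prop:key} in turn.

\subsection{The continuous example}
Part (1) is a direct consequence of the snowflake embeddings of David and Toro:

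\begin{theorem}[\cite{DT}]
 For every $n\in\N$, there exist $\alpha\in(0,1)$, $C\ge1$, and a mapping $\Phi\colon[0,1]^n\to\R^{n+1}$ such that
 \[
  C^{-1}|x-y|^{\alpha}\le|\Phi(x)-\Phi(y)|\le C|x-y|^{\alpha}
 \]
 for all $x,y\in[0,1]^n$.
\end{theorem}

Regard $\R^{n+1}$ as a subspace of $\R^m$, and set
\[
 f(x)=\Phi\bigl(\dist(x_1,2\Z),\dots,\dist(x_n,2\Z)\bigr).
\]
An uncountable set has infinitely many points in some closed unit cube with integer vertices, and $f$ is not Lipschitz on any infinite subset of such a cube.
Hence $f$ has no $\C^1$ interpolant.

\subsection{The $\C^r$ example}
Let $m$, $n$, and $r$ be as in part (2).

\subsubsection{Construction of $f$}
Apply Proposition~\ref{prop:w} with $N=mn$.
For $1\le l\le m$ and $1\le i\le n$, write $w^{l,i}$ and $\alpha(l,i)$ for the function and the exponent with index $(i-1)m+l$.
Take functions $\psi^{l,i}$ whose $r$th derivatives are $w^{l,i}$, and define $f=(f_1,\dots,f_m)$ by
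\[
 f_l(x)=\sum_{i=1}^n\psi^{l,i}(x_i).
\]
Suppose that $f$ has an interpolant $g\in\C^{r+1}$.
Then $h=f-g$ is of class $\C^{r,1/2}$ and vanishes on a perfect set $P$.

Take $x\in P$ as in Proposition~\ref{prop:tangent}, and let $u$ be a tangent direction of $P$ at $x$.
Let $i$ be the least index with $u_i\ne0$.
For $\xi\in\R^m\setminus\{0\}$, let $l(\xi)$ be the least index $l$ with $\xi_l\ne0$.

\begin{claim}\label{claim:leading}
 If $\xi\ne0$ and $l=l(\xi)$, then, as $y\to x$ in $\R^n$,
 \[
  \xi\cdot\bigl(\partial_u^rh(y)-\partial_u^rh(x)\bigr)
  =\xi_lu_i^r\bigl(w^{l,i}(y_i)-w^{l,i}(x_i)\bigr)+o\bigl(|y-x|^{\alpha(l,i)}\bigr).
 \]
\end{claim}

\begin{proof}
 The contribution of $g$ is $O(|y-x|)$, and that of $f$ is
 \[
  \sum_{l'\ge l}\sum_{i'\ge i}\xi_{l'}u_{i'}^r\bigl(w^{l',i'}(y_{i'})-w^{l',i'}(x_{i'})\bigr).
 \]
 Every pair $(l',i')\ne(l,i)$ in this sum has $\alpha(l',i')>\alpha(l,i)$, so the claim follows from Proposition~\ref{prop:w}~(1).
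\end{proof}

Let $L\subset\R^m$ be the orthogonal complement of the range of $Dh(x)$.
Since $Dh(x)u=0$, we have $\dim L\ge m-n+1\ge1$.

\subsubsection{The case $\dim L\ge2$}
Let $\xi\in L\setminus\{0\}$ and $l=l(\xi)$.
The function $\xi\cdot h$ belongs to $\I_r$, and its derivative vanishes at $x$.
Proposition~\ref{prop:tangent} and Claim~\ref{claim:leading} therefore give
\[
 w^{l,i}(y_i)-w^{l,i}(x_i)=o\bigl(|y-x|^{\alpha(l,i)}\bigr)\qquad\text{as $y\to x$ in $P$}.
\]
Because $\dim L\ge2$, the index $l(\xi)$ takes at least two values on $L\setminus\{0\}$, so this estimate holds for two different $l$.
Along a sequence defining the tangent direction $u$, we have $|y_i-x_i|/|y-x|\to|u_i|>0$.
This contradicts Proposition~\ref{prop:w}~(2).

\subsubsection{The case $\dim L=1$}
Here $m=n$, so $r\ge2$, and $\ker Dh(x)$ is spanned by $u$.
Let $\xi$ span $L$, and put $l=l(\xi)$.
The $\C^r$ mapping $y\mapsto(\pi_{L^{\perp}}h(y),y_i-x_i)$ has an invertible derivative at $x$.
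Hence near $x$ the zero set of $\pi_{L^{\perp}}h$, which contains $P$, is parametrised by a $\C^r$ curve $\gamma$ on an open interval, with
\[
 \gamma(0)=x,\qquad\gamma_i(t)=x_i+t,\qquad\gamma'(0)=u/u_i.
\]
The set $Q=\{t\mid\gamma(t)\in P\}$ contains $0$ and has no isolated points.
The $\C^r$ function $\varphi(t)=\xi\cdot h(\gamma(t))$ vanishes on $Q$, and so, by taking difference quotients along $Q$ repeatedly, do $\varphi',\dots,\varphi^{(r)}$.

By the chain rule,
\[
 \varphi^{(r)}=\xi\cdot D^rh(\gamma)[\gamma',\dots,\gamma']+\xi\cdot Dh(\gamma)\gamma^{(r)}+R,
\]
where $R$ involves only derivatives of $h$ and $\gamma$ of order less than $r$ and is therefore $\C^1$.
Since $r\ge2$, we have $\gamma'(t)=u/u_i+O(|t|)$.
The middle term is $O(|t|)$, because $\xi\cdot Dh$ is $\C^1$ and vanishes at $x$.
Subtracting $\varphi^{(r)}(0)=0$ and using Claim~\ref{claim:leading}, we obtain
\begin{equation}\label{eq:curve}
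 \varphi^{(r)}(t)=\xi_l\bigl(w^{l,i}(x_i+t)-w^{l,i}(x_i)\bigr)+o\bigl(|t|^{\alpha(l,i)}\bigr)\qquad\text{as $t\to0$}.
\end{equation}

For $\rho\in Q\setminus\{0\}$, define $v_{\rho}(t)=\varphi^{(r)}(\rho t)/\xi_l$ on $[0,1]$.
The functions $\varphi^{(r)}$, $\varphi^{(r-1)}$, and $\varphi^{(r-2)}$ vanish at $0$ and at $\rho$, so integration by parts shows that $v_{\rho}\in\V$.
By \eqref{eq:curve},
\[
 \max_{t\in[0,1]}\bigl|w^{l,i}(x_i+\rho t)-w^{l,i}(x_i)-v_{\rho}(t)\bigr|=o\bigl(|\rho|^{\alpha(l,i)}\bigr)
\]
as $\rho\to0$ in $Q$.
This contradicts Proposition~\ref{prop:w}~(3), and part (2) is proved.

\subsection{The Lipschitz example}
Let $m=n$.

\subsubsection{Construction of $f$}
For $j\in\N$, set
\[
 \varepsilon_j=2^{-j^3},\qquad\delta_j=2^{-j^4},\qquad\theta_j=2^{-3j^2},\qquad\zeta_j(t)=\dist(t,2\delta_j\Z).
\]
Note that $\varepsilon_j\le\theta_j$ and $\varepsilon_{j+1}/\varepsilon_j\le\theta_j$ for $j\ge3$.
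With the vectors $\nu_j$ of Lemma~\ref{lem:moment}, we define a Lipschitz mapping $f\colon\R^n\to\R^n$ by
\[
 f(x)=\sum_{j=1}^{\infty}\varepsilon_j\zeta_j(\nu_j\cdot x)\,\nu_j.
\]
Suppose that $f$ has an interpolant $g\in\C^2$, and put $h=f-g$.

\subsubsection{Choice of $P$ and $x$}
Let $E$ be an affine subspace of least dimension that contains uncountably many zeros of $h$, and let $V$ be the linear subspace parallel to $E$.
If $\nu_j$ is not orthogonal to $V$, then $\{x\in E\mid\nu_j\cdot x\in\delta_j\Z\}$ is a countable union of proper affine subspaces of $E$, so it contains only countably many zeros of $h$.
We may therefore take a perfect set $P\subset E$ of zeros of $h$ that misses all these sets.

For $x\in P$, put $\sigma_j(x)=\zeta_j'(\nu_j\cdot x)\in\{1,-1\}$ if $\nu_j$ is not orthogonal to $V$, and $\sigma_j(x)=1$ otherwise.
The Lipschitz constants of the terms of $f$ are summable, so $h|_E$ is differentiable at each $x\in P$.
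Its derivative $H(x)\colon V\to\R^n$ is given by
\[
 H(x)v=\sum_{j=1}^{\infty}\varepsilon_j\sigma_j(x)(\nu_j\cdot v)\,\nu_j-Dg(x)v.
\]
Fix $x\in P$ at which the rank of $H(x)$ is largest.
Let $K=\ker H(x)$ and $k=\dim K$, and let $L$ be the orthogonal complement of the range of $H(x)$ in $\R^n$.
Tangent directions of $P$ at $x$ lie in $K$, so
\[
 1\le k\le n-\dim V+k=\dim L.
\]

For $y\in P\setminus\{x\}$, write $e=y-x$, and let $j=j(y)$ be the least index such that a point of $\delta_j\Z$ lies strictly between $\nu_j\cdot x$ and $\nu_j\cdot y$.
Such an index exists, because Lemma~\ref{lem:moment}~(2), applied to the line spanned by $e$, gives $|\nu_i\cdot e|>\delta_i$ for all large $i$.
By the choice of $P$, we have $j\to\infty$ as $y\to x$.

\begin{convention}
 From now on, $y\in P\setminus\{x\}$ is sufficiently close to $x$, and the constants implied by $O(\cdot)$ do not depend on $y$.
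\end{convention}

For $i<j$, we have $\sigma_i(y)=\sigma_i(x)$ and $|\nu_i\cdot e|\le\delta_i$.
Applying Lemma~\ref{lem:moment}~(2) to $\R^n$ and the indices $j-n,\dots,j-1$, we find that
\begin{equation}\label{eq:e}
 |e|\le2^{nj}\delta_{j-n}\le\varepsilon_{j+n}\le\varepsilon_{j+k}.
\end{equation}

\subsubsection{Comparison of the derivatives at $x$ and $y$}
The maximality of the rank forces $k$ further signs to agree:

\begin{claim}\label{claim:signs}
 We have $\sigma_i(y)=\sigma_i(x)$ for all $i<j+k$.
\end{claim}

\begin{proof}
 Suppose not, and let $i$ be the least index at which the signs differ, so that $j\le i<j+k$.
 By \eqref{eq:e} and the fact that $g\in\C^2$, the operator $\Delta=H(y)-H(x)$ satisfies
 \begin{equation}\label{eq:Delta}
  \Delta v=\pm2\varepsilon_i(\nu_i\cdot v)\,\nu_i+O(\varepsilon_{i+1}|v|)\qquad\text{for $v\in V$}.
 \end{equation}
 Fix, independently of $y$, unit vectors $u\in K$ and $\xi\in L$ and a complement $K'$ of $K$ in $V$.
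 Since $\lVert\Delta\rVert=O(\varepsilon_i)$, the operator $H(y)$ is bounded below on $K'$ by a positive constant independent of $y$.
 Its rank is at most $\dim K'$, so $H(y)K'=H(y)V$.
 Hence there is $v\in K'$ with $H(y)v=H(y)u=\Delta u$, and $|v|=O(\varepsilon_i)$.
 It follows that
 \[
  \xi\cdot\Delta u=\xi\cdot H(y)v=\xi\cdot\Delta v=O(\varepsilon_i^2).
 \]
 Together with \eqref{eq:Delta}, this gives $|\nu_i\cdot u|\,|\nu_i\cdot\xi|=O(\theta_i)$.
 But Lemma~\ref{lem:moment}~(2), applied to the lines spanned by $u$ and $\xi$, bounds this product from below by $2^{-2ni}$.
 The two estimates are incompatible for large $i$.
\end{proof}

\subsubsection{Comparison of the values at $x$ and $y$}
For $i\in\N$, put
\[
 \tau_i=\zeta_i(\nu_i\cdot y)-\zeta_i(\nu_i\cdot x)-\sigma_i(x)\,\nu_i\cdot e.
\]
Then $|\tau_i|\le2|\nu_i\cdot e|$ for all $i$, and $\tau_i=0$ for $i<j$.
Since $h(y)=h(x)=0$, we have
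\begin{equation}\label{eq:values}
 H(x)e+\sum_{i=j}^{\infty}\varepsilon_i\tau_i\nu_i=O(|e|^2).
\end{equation}

Let $j\le i<j+k$.
By Claim~\ref{claim:signs}, the function $\zeta_i$ has the same slope at $\nu_i\cdot x$ and at $\nu_i\cdot y$.
Between these points it thus has the opposite slope on a whole number $p_i$ of intervals of length $\delta_i$, so that
\[
 |\tau_i|=2p_i\delta_i,\qquad|\nu_i\cdot e|\le(2p_i+1)\delta_i.
\]
The definition of $j$ gives $p_j\ge1$, and hence $\delta_i\le\delta_j\le|\tau_j|$.
Therefore
\begin{equation}\label{eq:tau}
 |\nu_i\cdot e|\le|\tau_i|+|\tau_j|\qquad\text{for $j\le i<j+k$}.
\end{equation}

Projecting \eqref{eq:values} onto $L$ and using \eqref{eq:e}, we obtain
\[
 \sum_{i=j}^{j+k-1}\varepsilon_i\tau_i\,\pi_L\nu_i=O(\varepsilon_{j+k}|e|).
\]
Lemma~\ref{lem:moment}~(1) shows that $\tau_i=O(2^{nj}\theta_j|e|)$ for $j\le i<j+k$, and by \eqref{eq:tau} the same bound holds for $\nu_i\cdot e$.

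The relation \eqref{eq:values} also gives $H(x)e=O(\varepsilon_j|e|)$, and so $|e-\pi_Ke|=O(\theta_j|e|)$.
Consequently $\nu_i\cdot\pi_Ke=O(2^{nj}\theta_j|e|)$ for $j\le i<j+k$.
Applying Lemma~\ref{lem:moment}~(2) to $K$, we conclude that
\[
 |e|\le|\pi_Ke|+|e-\pi_Ke|=O(2^{2nj}\theta_j|e|).
\]
Since $e\ne0$ and $2^{2nj}\theta_j\to0$, this is impossible for $y$ close to $x$.
Thus $f$ has no $\C^2$ interpolant.
All three parts of Proposition~\ref{prop:key} are now established, and with them Theorem~\ref{thm:main}.

\end{document}
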